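\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CFS}{\mathcal{CFS}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\begin{document}

\title[Planar $\mathcal{CFS}$ right-angled Coxeter groups]{On the classification of planar $\mathcal{CFS}$ right-angled Coxeter groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Tran determined which one-ended right-angled Coxeter groups with triangle-free planar defining graphs are virtually Seifert manifold groups or graph manifold groups, and they classified these groups up to quasi-isometry by means of a two-colored tree. We give a short proof of their theorem. We obtain the tree by growing the defining graph from a square, one vertex at a time. An explicit subgroup of index four is then the fundamental group of a manifold whose decomposition graph is that very tree. The converse is a malnormality argument.
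\end{abstract}

\maketitle

\section{Introduction}

A finite simplicial graph $\Gamma$ determines the \emph{right-angled Coxeter group} $G_\Gamma$, which is generated by one involution for each vertex, subject to the relations that adjacent vertices commute. Dani--Thomas \cite{DT} introduced the $\CFS$ condition on $\Gamma$ in their study of the divergence of these groups. Behrstock--Neumann \cite{BN} showed that graph manifold groups are classified up to quasi-isometry by two-colored graphs up to bisimilarity. For planar $\Gamma$, Nguyen--Tran \cite{NT} connected the two subjects. The purpose of this paper is to simplify the proof of their main theorem.

\subsection{Right-angled Coxeter groups with $\CFS$ defining graphs}

By a \emph{suspension} we mean the join of two non-adjacent vertices with a set of pairwise non-adjacent vertices. A \emph{visual decomposition tree} of $\Gamma$ describes $\Gamma$ as a union of suspensions glued along 4--cycles. Its vertices are colored black or white (see Definition~\ref{def:tree}).

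\begin{thm}[Nguyen--Tran {\cite[Theorem 1.1]{NT}}]
\label{thm:main}
Let $\Gamma$ and $\Gamma'$ be triangle-free planar graphs, each with at least five vertices.
\begin{enumerate}
\item $G_\Gamma$ is virtually a Seifert manifold group exactly when $\Gamma$ is a suspension.
\item $G_\Gamma$ is virtually a graph manifold group exactly when $\Gamma$ is $\CFS$ but not a suspension.
\item If $\Gamma$ and $\Gamma'$ are $\CFS$, then they have visual decomposition trees. For any choice of such trees $T$ and $T'$, the groups $G_\Gamma$ and $G_{\Gamma'}$ are quasi-isometric exactly when $T$ and $T'$ are bisimilar.
\end{enumerate}
\end{thm}

In \cite{NT} the graphs are also assumed to be connected, with no separating vertices or edges. We will not need these assumptions.

\subsection{The proof and earlier work}

The argument in \cite{NT} cuts $\Gamma$ repeatedly along separating 4--cycles, shows that the $\CFS$ condition survives each cut, identifies the pieces which cannot be cut, and then merges some of them again. It builds a 3--manifold on which $G_\Gamma$ acts and recognizes the type of a quotient from its divergence. The divergence theorem of \cite{DT} also supplies the ``only if'' directions of (1) and (2). Haulmark--Nguyen--Tran \cite{HNT} extended this approach to planar flag complexes. Cashen \cite{Cashen} used JSJ decompositions to treat, without planarity, the quasi-isometry class that corresponds to trees with only black vertices.

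Our proof has three steps.
\begin{itemize}
\item We grow $\Gamma$ from a square by adding vertices which have two neighbors in the part already built. Planarity leaves just two ways to do this: one enlarges a suspension and the other adds a leaf to the tree (Proposition~\ref{prop:grow}).
\item The kernel of a map $G_\Gamma\to\ZZ_2\times\ZZ_2$ is the fundamental group of a manifold glued from products of holed spheres with circles. The colored decomposition graph of this manifold is the tree itself (Proposition~\ref{prop:manifold}).
\item If the growth stops before it reaches $\Gamma$, it produces a proper almost malnormal subgroup containing $\ZZ^2$. This cannot happen when $G_\Gamma$ is virtually a Seifert or graph manifold group (Proposition~\ref{prop:converse}).
\end{itemize}
As in \cite{NT}, we quote the coarse geometry of 3--manifold groups (Theorems~\ref{thm:KL} and~\ref{thm:BN}). Everything else we quote is textbook material. In particular, we use nothing about the divergence of Coxeter groups, and no lemma of \cite{NT}.

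Each step has antecedents. Cashen--Edletzberger \cite{CE} build graphs from a square by coning in their study of visual Artin subgroups, and the plane graphs arising in our first step are known in graph theory as 2--degenerate quadrangulations (see \cite{JU}). Our manifolds are flip manifolds in the sense of Kapovich--Leeb \cite{KL98}, glued in the same pattern as the model space in \cite{NT}. When all vertices of the tree are black, Dani--Levcovitz \cite{DL} found index four subgroups of the kind we use and showed that they are right-angled Artin groups. The closed subgraphs of Definition~\ref{def:closed} come from Caprace's criterion for relative hyperbolicity \cite{Caprace}, and Genevois \cite{Genevois} studies a similar closure of a square. Lemma~\ref{lem:malnormal} is one direction of a result of Tran \cite{Tran}; we include a proof. Finally, the way we propagate a subgroup along a Bass--Serre tree resembles the treatment of strongly quasiconvex subgroups in \cite[Section 6]{NT}.

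\subsection{Overview}

Section~\ref{sec:prelim} states the results we quote. Section~\ref{sec:graph} contains the graph theory. In Section~\ref{sec:groups} we pass from trees to manifolds and from manifolds back to graphs, and we prove Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

In this section, we fix terminology and collect the facts we need about Coxeter groups, 3--manifold groups and colored graphs. Our reference for groups acting on trees is \cite{Serre}.

\subsection{Right-angled Coxeter groups and $\CFS$ graphs}

All defining graphs in this paper are triangle-free. A \emph{square} is a 4--cycle, and a \emph{diagonal} of a square is a pair of its opposite vertices. We write $P*A$ for the join of the vertex sets $P$ and $A$. In a triangle-free graph every such join of non-empty sets, and in particular every square, is an induced subgraph.

\begin{defn}[\cite{DT}]
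Let $\Gamma^4$ be the graph whose vertices are the squares of $\Gamma$, two squares being adjacent if they have a common diagonal. The graph $\Gamma$ is \emph{$\CFS$} if the squares in some component of $\Gamma^4$ together contain all vertices of $\Gamma$.
\end{defn}

The definition in \cite{NT} also allows a join of such a graph with a clique, but this would create triangles.

If $H$ is an induced subgraph of $\Gamma$, then killing the generators outside $H$ defines a retraction of $G_\Gamma$ onto the subgroup $G_H$. For a vertex $s$ with link $\lk(s)$ and star $\st(s)$, the presentation of $G_\Gamma$ gives a splitting
\begin{equation}
\label{eq:split}
G_\Gamma=G_{\Gamma-s}*_{G_{\lk(s)}}G_{\st(s)}.
\end{equation}

\begin{thm}[Moussong; see {\cite[Corollary 12.6.3]{Davis}}]
\label{thm:Moussong}
If $\Gamma$ has no induced 4--cycle, then $G_\Gamma$ is word hyperbolic.
\end{thm}

\subsection{3--manifold groups}

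Our 3--manifolds are compact, connected and orientable, with empty or toroidal boundary. As in \cite{NT}, a \emph{graph manifold} is an irreducible, non-geometric 3--manifold whose JSJ pieces are all Seifert fibered. We use two standard facts.
\begin{enumerate}
\item[(M1)] If a Seifert manifold has infinite fundamental group, then a regular fiber generates an infinite cyclic normal subgroup \cite[Lemma 3.2]{Scott}.
\item[(M2)] Glue at least two manifolds $S_i\times S^1$, where $S_i$ is a compact orientable surface with $\chi(S_i)<0$, along boundary tori to form a connected orientable manifold. If the fibers from the two sides are non-isotopic in every gluing torus, then the result is a graph manifold, and the $S_i\times S^1$ are the pieces of both its JSJ and its geometric decomposition \cite[Chapter 1]{AFW}.
\end{enumerate}

\begin{thm}[Gersten \cite{Gersten}, Kapovich--Leeb \cite{KL95,KL98}]
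\label{thm:KL}
No graph manifold group is quasi-isometric to a Seifert manifold group.
\end{thm}

\subsection{Colored graphs and bisimilarity}

A \emph{colored graph} is a connected graph, possibly with loops and multiple edges, whose vertices are black or white. A color-preserving graph homomorphism $f$ is a \emph{weak covering} if, for every vertex $v$, it maps the edges at $v$ onto the edges at $f(v)$. Two colored graphs are \emph{bisimilar} if they admit weak coverings to one and the same colored graph.

The \emph{colored decomposition graph} of a graph manifold $M$ is the dual graph of its geometric decomposition. A vertex is black if its piece contains a component of $\partial M$, and white otherwise.

\begin{thm}[Behrstock--Neumann {\cite[Theorem 3.2]{BN}}]
\label{thm:BN}
Two graph manifolds have quasi-isometric fundamental groups if and only if their colored decomposition graphs are bisimilar.
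\end{thm}

\section{Graph decomposition}
\label{sec:graph}

In this section, we show that a triangle-free planar graph with at least five vertices is $\CFS$ if and only if it has a visual decomposition tree.

\begin{defn}
\label{def:tree}
A \emph{visual decomposition tree} of a triangle-free graph $\Gamma$ is a finite tree $T$ together with a subgraph $\Gamma_v=P_v*A_v$ of $\Gamma$, called a \emph{piece}, for each vertex $v$ of $T$. Here $P_v$ is a pair of vertices, the \emph{poles}, and $A_v$ is a cyclically ordered set of $w(v)\geq3$ vertices. We require the following.
\begin{enumerate}
\item[(T1)] The union of the pieces is $\Gamma$.
\item[(T2)] If an edge $e$ of $T$ has endpoints $u$ and $v$, then $P_u$ is a pair of consecutive elements of $A_v$, and $P_v$ is a pair of consecutive elements of $A_u$. The squares $\Gamma_e=P_u*P_v$ are distinct for distinct edges.
\item[(T3)] For each edge $e$, the union of the pieces on one side of $e$ meets the union of the pieces on the other side exactly in $\Gamma_e$.
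\end{enumerate}
The \emph{sides} of $\Gamma_v$ are the $w(v)$ squares $P_v*\{a,a'\}$ with $a$, $a'$ consecutive in $A_v$. A side is \emph{free} if it is not one of the squares $\Gamma_e$. By (T2), distinct edges at $v$ determine distinct sides of $\Gamma_v$, so $w(v)\geq\deg(v)$. We color $v$ black if $w(v)>\deg(v)$, and white otherwise.
\end{defn}

\begin{rem}
\label{rem:path}
By (T3), the intersection $\Gamma_u\cap\Gamma_v$ lies in $\Gamma_e$ for every edge $e$ on the path from $u$ to $v$. Hence the pieces are distinct and, by (T2), two pieces share a square only if their vertices are adjacent in $T$. These are the remaining conditions listed in \cite[Section 3]{NT}, so the two definitions agree.
\end{rem}

\begin{lem}
\label{lem:treeCFS}
If $\Gamma$ has a visual decomposition tree $T$, then $\Gamma$ is $\CFS$. Moreover, $\Gamma$ is a suspension if and only if $T$ is a single vertex.
\end{lem}

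\begin{proof}
The sides of $\Gamma_v$ cover $\Gamma_v$ and have the common diagonal $P_v$, and adjacent pieces share a side. So all sides lie in one component of $\Gamma^4$, and $\Gamma$ is $\CFS$.

If $T$ is a single vertex, then $\Gamma$ is a suspension. If $T$ has an edge $uv$, then $P_u\cup P_v$ consists of four vertices of degree at least $3$, whereas a suspension has at most two such vertices.
\end{proof}

The next notion links the graph theory to the group theory.

\begin{defn}
\label{def:closed}
An induced subgraph $H$ of $\Gamma$ is \emph{closed} if every vertex outside $H$ has at most one neighbor in $H$. A square $\sigma$ \emph{fills} $\Gamma$ if the only closed subgraph containing $\sigma$ is $\Gamma$.
\end{defn}

\begin{lem}
\label{lem:CFSfills}
If $\Gamma$ is $\CFS$, then some square fills $\Gamma$.
\end{lem}

\begin{proof}
A closed subgraph which contains a diagonal of a square contains the whole square. So if it contains a square $\sigma$, it contains all squares in the component of $\sigma$ in $\Gamma^4$. Choose $\sigma$ in a component whose squares contain all vertices of $\Gamma$.
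\end{proof}

The following proposition is the only place where planarity is used.

\begin{prop}
\label{prop:grow}
Let $\Gamma$ be a triangle-free planar graph with at least five vertices. If a square $\sigma$ fills $\Gamma$, then $\Gamma$ has a visual decomposition tree.
\end{prop}

\begin{proof}
Embed $\Gamma$ in the sphere. The \emph{faces} of a subgraph are the components of its complement. Call a subgraph $H\supset\sigma$ \emph{good} if it has a visual decomposition tree such that every face of $H$ is a disk bounded by a free side.

Good subgraphs exist. Indeed, $\sigma\neq\Gamma$, so $\sigma$ is not closed, and some vertex outside $\sigma$ has two neighbors in $\sigma$. These form a diagonal because $\Gamma$ is triangle-free. We obtain a suspension of three vertices. Its three faces are bounded by its three squares, so it is good, with a one-vertex tree.

Let $H$ be a good subgraph with as many vertices as possible, and let $T$ be its tree. It suffices to show that $H$ is closed, since then $H=\Gamma$.

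An edge of $\Gamma$ which is not in $H$ but has both endpoints in $H$ would cross a face of $H$. It would join two opposite vertices of a square and create a triangle. So $H$ is induced.

Suppose that a vertex $x\notin H$ has two neighbors in $H$. Then $x$ lies in a face $F$ of $H$, bounded by a free side $\partial F=P_v*\{a,a'\}$. The two neighbors lie on $\partial F$ and form one of its diagonals. Let $H'$ be obtained from $H$ by adding $x$ and the two edges to these neighbors. Write $P_v=\{b,c\}$. We modify $T$ as follows.
\begin{enumerate}
\item[(i)] \emph{The diagonal is $\{b,c\}$.} Insert $x$ into $A_v$ between $a$ and $a'$. The face $F$ is cut into two disks, bounded by the new sides $\{b,c\}*\{a,x\}$ and $\{b,c\}*\{x,a'\}$.
\item[(ii)] \emph{The diagonal is $\{a,a'\}$.} Attach a leaf $u$ to $v$, with $P_u=\{a,a'\}$ and $A_u=\{b,x,c\}$. The square of the new edge is $\partial F$. The face $F$ is cut into two disks, bounded by the new sides $\{a,a'\}*\{b,x\}$ and $\{a,a'\}*\{x,c\}$.
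\end{enumerate}
In both cases we get a visual decomposition tree of $H'$. Condition (T1) is clear, and (T2) holds because $\partial F$ was free. Condition (T3) holds for an old edge of $T$ because the union containing $\Gamma_v$ gains only $x$ and its two edges, while the other union is unchanged. It holds for the new edge in (ii) because $\Gamma_u\cap H=\partial F$.

The two new faces are bounded by sides containing $x$, and these are free. The only square which ceases to be a free side is $\partial F$. It bounds no face of $H$ other than $F$, since $H\neq\partial F$. Thus $H'$ is good, contrary to the choice of $H$. Therefore $H$ is closed.
\end{proof}

\section{Right-angled Coxeter groups with planar defining graph}
\label{sec:groups}

In this section, we construct a manifold from a visual decomposition tree, we recover a filling square from a manifold, and we then prove Theorem~\ref{thm:main}.

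\subsection{From trees to manifolds}

\begin{prop}
\label{prop:manifold}
Let $T$ be a visual decomposition tree of $\Gamma$. Then $G_\Gamma$ has a subgroup of index four which is the fundamental group of a 3--manifold $M$ with the following properties.
\begin{enumerate}
\item If $T$ is a single vertex, then $M$ is the product of a circle and a sphere with at least three holes.
\item Otherwise $M$ is a graph manifold whose colored decomposition graph is $T$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $G=G_\Gamma$, $G_v=G_{\Gamma_v}$ and $G_e=G_{\Gamma_e}$. Each vertex and each edge of $\Gamma$ lies in a piece. By Remark~\ref{rem:path}, a vertex lying in two pieces lies in all the squares $\Gamma_e$ between them. Comparing presentations, we see that $G$ is the amalgam over $T$ of the groups $G_v$ along the groups $G_e$.

\emph{The subgroup.} Call the vertices of $T$ even and odd alternately, and let $\alpha$, $\beta$ be a basis of $\ZZ_2\times\ZZ_2$. If $v$ is even, send the elements of $P_v$ to $\alpha$ and those of $A_v$ to $\beta$. If $v$ is odd, do the opposite. By (T2) these maps agree on the edge groups, so they define a homomorphism $G\to\ZZ_2\times\ZZ_2$. It is surjective on every $G_v$ and every $G_e$. Thus its kernel $K$ has index four, and $G=KG_v=KG_e$ for all $v$ and $e$. It follows that $K$ acts on the Bass--Serre tree with the same fundamental domain $T$ as $G$. So $K$ is the amalgam over $T$ of the groups $K_v=K\cap G_v$ along the groups $K_e=K\cap G_e$ \cite[I.4.5]{Serre}.

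\emph{The pieces.} Let $P_v=\{b,c\}$, and let $a_1,\dots,a_n$ be the elements of $A_v$ in cyclic order, with indices modulo $n=w(v)$. Then $G_v=\langle a_1,\dots,a_n\rangle\times\langle b,c\rangle$ and
\[
K_v=E_v\times\langle bc\rangle,
\]
where $E_v$ consists of the words of even length in the free product $\langle a_1\rangle*\dots*\langle a_n\rangle$. The group $E_v$ acts freely on the Cayley graph of this free product, an $n$--regular tree. The quotient has two vertices, joined by $n$ edges labeled $a_1,\dots,a_n$. Draw the quotient on the sphere with its edges in this cyclic order, and let $S_v$ be a regular neighborhood of it. Then $S_v$ is a sphere with $n$ holes, $\pi_1(S_v)=E_v$, and the boundary circles represent the elements $a_ia_{i+1}$.

Put $M_v=S_v\times S^1$, so that $\pi_1(M_v)=K_v$ and the fiber represents $bc$. The boundary tori of $M_v$ correspond to the sides of $\Gamma_v$. The torus of the side $\{b,c\}*\{a_i,a_{i+1}\}$ carries the subgroup $\langle a_ia_{i+1}\rangle\times\langle bc\rangle$, which is the intersection of $K$ with the group of that side.

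\emph{The gluing.} Let $e=uv$ be an edge of $T$, with $P_u=\{a,a'\}$ and $P_v=\{b,c\}$. Both $M_u$ and $M_v$ have a boundary torus corresponding to $\Gamma_e$, and both tori carry $K_e=\langle aa'\rangle\times\langle bc\rangle$. Glue them by a homeomorphism inducing the identity of $K_e$. By (T2), no torus is used twice. The resulting manifold $M$ is orientable since $T$ is a tree, and $\pi_1(M)\cong K$ by van Kampen's theorem.

Statement (1) is now clear. For (2), note that $\chi(S_v)=2-w(v)<0$. On the torus of $e$, the fibers of $M_u$ and $M_v$ represent $aa'$ and $bc$, which form a basis of $K_e$. By (M2), $M$ is a graph manifold with decomposition graph $T$. Finally, $M_v$ contains $w(v)-\deg(v)$ components of $\partial M$, so the colors agree.
\end{proof}

\subsection{From manifolds to graphs}

We first show that closed subgraphs generate almost malnormal subgroups, in the following form.

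\begin{lem}[cf.\ \cite{Tran}]
\label{lem:malnormal}
Let $H$ be a closed subgraph of $\Gamma$, and let $x\in G_H$ have infinite order. If $g\in G_\Gamma$ and $gxg^{-1}\in G_H$, then $g\in G_H$.
\end{lem}

\begin{proof}
Let $r\colon G_\Gamma\to G_H$ be the retraction, and fix a vertex $s\notin H$. Since $s$ has at most one neighbor in $H$, the group $r(G_{\lk(s)})$ has order at most $2$. As $r(x)=x$ has infinite order, $x$ is not conjugate into $G_{\lk(s)}$. Hence $x$ fixes no edge of the Bass--Serre tree of the splitting \eqref{eq:split}, and so it fixes at most one vertex.

Let $p$ be the vertex with stabilizer $G_{\Gamma-s}\supset G_H$. Both $x$ and $gxg^{-1}$ fix $p$, so $x$ fixes $p$ and $g^{-1}p$. These vertices must be equal, which means that $g\in G_{\Gamma-s}$. Thus $g$ is unchanged by killing any generator $s\notin H$, and $g=r(g)\in G_H$.
\end{proof}

\begin{prop}
\label{prop:converse}
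Let $\Gamma$ be a triangle-free graph with at least five vertices. If $G_\Gamma$ is virtually a Seifert manifold group or a graph manifold group, then some square fills $\Gamma$.
\end{prop}

\begin{proof}
Any vertex of $\Gamma$ has either two non-neighbors or three neighbors, and in the latter case the neighbors are pairwise non-adjacent. So some three vertices span at most one edge. They generate $\ZZ_2*\ZZ_2*\ZZ_2$ or $\ZZ_2*(\ZZ_2\times\ZZ_2)$, and hence $G_\Gamma$ is not virtually cyclic.

Let $\pi\leq G_\Gamma$ be a Seifert or graph manifold group of finite index. Let $X$ be a point in the Seifert case, and the Bass--Serre tree of the JSJ decomposition otherwise. Then $\pi$ acts on $X$ without inversions, the edge stabilizers are isomorphic to $\ZZ^2$, and by (M1) every vertex stabilizer $\pi_q$ has an infinite cyclic normal subgroup.

In a hyperbolic group, elements of infinite order have virtually cyclic centralizers \cite[III.$\Gamma$.3.10]{BH}. So in neither case is $\pi$ hyperbolic, and $\Gamma$ contains a square $\sigma$ by Theorem~\ref{thm:Moussong}. Let $H$ be a closed subgraph containing $\sigma$. We must show that $H=\Gamma$.

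The group $\pi\cap G_\sigma$ has finite index in $G_\sigma\cong D_\infty\times D_\infty$, so it contains a subgroup $B\cong\ZZ^2$. Some nontrivial $x\in B$ fixes a vertex $p$ of $X$. Indeed, if an element of $B$ fixes no vertex, then $B$ acts on the axis of that element by translations, and the resulting homomorphism $B\to\ZZ$ has nontrivial kernel.

We claim that if a vertex stabilizer $\pi_q$ contains an element $y\in G_H$ of infinite order, then $\pi_q\leq G_H$. Let $\langle z\rangle$ be an infinite cyclic normal subgroup of $\pi_q$. Then $z$ commutes with $y^2$, so $z\in G_H$ by Lemma~\ref{lem:malnormal}. Every element of $\pi_q$ conjugates $z$ to $z^{\pm1}$, so the same lemma gives $\pi_q\leq G_H$.

The claim applies to $\pi_p$, which contains $x$. Stabilizers of adjacent vertices share a copy of $\ZZ^2$, so by induction on the distance from $p$, every vertex stabilizer lies in $G_H$. For $g\in\pi$ we now have $gxg^{-1}\in\pi_{gp}\leq G_H$, and so $g\in G_H$ by Lemma~\ref{lem:malnormal}. Thus $\pi\leq G_H$.

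Finally, let $s$ be any vertex of $\Gamma$. Since $\pi$ has finite index, $sx^ks^{-1}\in\pi\leq G_H$ for some $k\geq1$. Lemma~\ref{lem:malnormal} gives $s\in G_H$, that is, $s\in H$.
\end{proof}

\subsection{Quasi-isometric classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma$ is $\CFS$;
\item[(b)] some square fills $\Gamma$;
\item[(c)] $\Gamma$ has a visual decomposition tree;
\item[(d)] $G_\Gamma$ is virtually a Seifert manifold group or a graph manifold group.
\end{enumerate}
Indeed, (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(a) by Lemma~\ref{lem:CFSfills}, Proposition~\ref{prop:grow} and Lemma~\ref{lem:treeCFS}. Also (c)$\Rightarrow$(d)$\Rightarrow$(b) by Propositions~\ref{prop:manifold} and~\ref{prop:converse}.

If these conditions fail, then $\Gamma$ is not a suspension, since a suspension with at least five vertices satisfies (c). So both sides of (1) and of (2) are false. If the conditions hold, then by Lemma~\ref{lem:treeCFS} and Proposition~\ref{prop:manifold}, the group $G_\Gamma$ is virtually a Seifert manifold group when $\Gamma$ is a suspension, and virtually a graph manifold group when it is not. It cannot be both, by Theorem~\ref{thm:KL}. This proves (1) and (2).

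For (3), the trees exist because (a) implies (c). Let $M$ and $M'$ be the manifolds given by Proposition~\ref{prop:manifold} for $T$ and $T'$. Then $G_\Gamma$ and $G_{\Gamma'}$ are quasi-isometric to $\pi_1(M)$ and $\pi_1(M')$ respectively.

If both trees have edges, then they are the colored decomposition graphs of $M$ and $M'$, and Theorem~\ref{thm:BN} gives the result. If neither has an edge, then each is a single black vertex, so they are bisimilar. In this case $\pi_1(M)$ and $\pi_1(M')$ are products of $\ZZ$ with free groups of rank at least $2$, so they are commensurable. If exactly one tree has an edge, then the groups are not quasi-isometric by Theorem~\ref{thm:KL}. The trees are not bisimilar either, because a colored graph weakly covered by a single vertex has no edges.
\end{proof}

\begin{exmp}
Start from $\{b,c\}*\{a_1,a_2,a_3\}$. For $1\leq k\leq3$, form $\Gamma_k$ by adding vertices $x_1,\dots,x_k$, with $x_i$ joined to $a_i$ and $a_{i+1}$ (indices modulo $3$). Each addition is a move of type (ii), so the tree of $\Gamma_k$ is a central vertex with $k$ black leaves attached. The center is black for $k\leq2$ and white for $k=3$. The first two trees weakly cover a black vertex with a loop. Hence $G_{\Gamma_1}$ and $G_{\Gamma_2}$ are quasi-isometric to each other but not to $G_{\Gamma_3}$. The graph $\Gamma_3$ is one of the examples in \cite[Section 4]{NT}.
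\end{exmp}

\end{document}
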